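\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ES}{\mathcal{ES}}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title{Disjoint essential surfaces in graph knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the essential-surface complex of every graph knot. It is $c$ for a $c$-fold iterated cable of a torus knot and $3n-4$ for a connected sum of $n \geq 2$ torus knots. This solves a problem of Ozawa, who asked for the dimension for iterated torus knots and for sums of two torus knots. In general, the answer is read off from a weighting of the JSJ tree.
\end{abstract}

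\maketitle

The \emph{essential-surface complex} $\ES(E)$ of a knot exterior $E$ has a vertex for each isotopy class of connected, orientable, essential surfaces, closed or with boundary. A set of vertices spans a simplex if it has disjoint representatives. Ozawa~\cite{oz} observes that $\ES(E)$ consists of two points for a torus knot and has dimension at least $c$ for a $c$-fold iterated cable of a non-trivial knot. In \cite[Section~13]{oz} he poses the problem of finding the exact dimension for
\begin{itemize}
\item iterated torus knots, and
\item connected sums of two torus knots.
\end{itemize}
We solve this problem for all \emph{graph knots}, that is, for all knots built from the unknot by cabling and connected sum.

The JSJ pieces of a non-trivial graph knot $K$ are torus knot exteriors, cable spaces, and composing spaces (see~\cite{bu}). They are the vertices of a tree whose root is the piece containing $\partial E$. Give a torus knot exterior weight $0$, a cable space weight $-1$, and a composing space with $n+1$ boundary tori weight $n-1$. Let $w(K)$ be the largest total weight of a subtree containing the root.

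\begin{thm}
\label{thmmain}
Let $K$ be a non-trivial graph knot whose exterior $E$ has $\ell$ torus knot exteriors and $c$ cable spaces among its JSJ pieces. Then
$$
\dim \ES(E) = 2\ell + c - 3 + \max\{1, w(K)\}.
$$
In particular, the dimension is $c$ for a $c$-fold iterated cable of a non-trivial torus knot, and $3n-4$ for a connected sum of $n \geq 2$ non-trivial torus knots.
\end{thm}

By a \emph{system} we mean a disjoint union $S$ of pairwise non-isotopic, connected, orientable, essential surfaces in $E$. Thus $\dim \ES(E)+1$ is the largest possible number $|S|$ of components. There is an obvious system of $t = 2\ell+c-2$ tori. We will show that no system of closed surfaces, of any genus, is larger, and that allowing a non-meridional boundary slope adds at most one component. Meridional surfaces can add more. A system gains by entering a composing space and loses by crossing a cable space, and $w(K)$ records the best balance.

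The upper bounds come from counting complementary regions, as in the proof of Kneser--Haken finiteness. Each region receives an index, which is a positive multiple of $\frac12$. For meridional surfaces, every region can have index $\frac12$. For closed surfaces, we use words in the infinite dihedral group to show that there is at most one such region for each cable space.

The complex $\ES(E)$ is the initial surface complex of Schultens~\cite{sc}, as explained in~\cite{oz}, which also surveys its structure for two-bridge knots. It contains the Kakimizu complex, whose behaviour under connected sum was determined by Banks~\cite{ba}. The surfaces in a single JSJ piece are well understood, by work of Waldhausen~\cite{wa} and, for cable spaces, Gordon and Litherland~\cite{gl}. Our task is to count the ways in which they fit together.

Section~\ref{seclem} puts a system in normal position. Section~\ref{secint} treats integral boundary slopes, and Section~\ref{secmer} gives the upper bounds for closed and meridional surfaces. In Section~\ref{seccon} we construct systems that attain the bounds and deduce Theorem~\ref{thmmain}.

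\section{\label{seclem}Lemmas}

Throughout, $K$ is a non-trivial graph knot with exterior $E$. Each JSJ piece $X_v$ has one \emph{outer} boundary torus $T_v$, which faces $\partial E$, or equals $\partial E$ if $v$ is the root. Its other boundary tori are \emph{inner}; they are the outer tori of its children. We picture the root at the top. The union $E_v$ of $X_v$ and the pieces below it is the exterior of a non-trivial graph knot, and we use the meridian and longitude of that knot to measure slopes on $T_v$.

A surface in a Seifert fibred space is \emph{vertical} if it is a union of regular fibres and \emph{horizontal} if it is transverse to the fibres. A connected horizontal surface meets every boundary torus. Our pieces have orientable bases, so a horizontal surface cuts them into products. We need the following standard facts (see \cite{gl,ha}).
\begin{itemize}
\item In the exterior of the $(p,q)$ torus knot, the fibre has slope $pq$ and a horizontal surface has slope $0$.
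\item In a $(p,q)$ cable space, $q \geq 2$, the fibre has slope $pq$ on the outer torus and $p/q$ on the inner torus. A horizontal surface of inner slope $r$ has outer slope $q^2r$. If $r = \infty$, it consists of parallel \emph{punctured meridian discs}, each with one boundary curve on the inner torus and $q$ on the outer torus.
\item A composing space is $F_v \times S^1$, where $F_v$ is a disc with $n_v \geq 2$ holes. The fibre is the meridian on every boundary torus. A horizontal surface with inner slopes $r_1, \dots, r_{n_v}$ has outer slope $\sum r_i$.
\end{itemize}
In the first two cases, disjoint essential vertical annuli with all their boundary on the outer torus are parallel. Such an annulus is a \emph{cabling annulus}, and it separates the piece.

Suppose that there are $s$ composing spaces. There are then $\ell+c+s-1$ JSJ tori, not counting $\partial E$, and $\sum (n_v-1) = \ell-1$. A pants decomposition of each $F_v$ gives $n_v-2$ further vertical tori. Together these form the \emph{standard system} of
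$$
t = (\ell+c+s-1) + (\ell-1-s) = 2\ell+c-2
$$
tori.

Call an orientable surface $S \subset E$ \emph{normal} if it is transverse to the JSJ tori and each $S \cap X_v$ is either horizontal or a union of essential vertical annuli and incompressible vertical tori. Here we allow the fibration of each piece to be changed by an isotopy.

\begin{lemma}
\label{lemnormal}
Every system is isotopic to a normal surface. Every normal surface is incompressible.
\end{lemma}

\begin{proof}
Isotope a system $S$ to meet the JSJ tori in as few curves as possible. Then $S \cap X_v$ is incompressible and contains no disc or boundary-parallel annulus. Since $\partial X_v$ consists of tori, it is also boundary-incompressible. A two-sided, incompressible, boundary-incompressible surface in an irreducible Seifert fibred space is isotopic to a horizontal or a vertical one (\cite{wa}; see \cite[Section~1.2]{ha}).

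Now suppose that a normal surface has a compressing disc, and choose one that meets the JSJ tori minimally. There are no circles of intersection, since the tori are incompressible. There is no outermost arc, since the surface is boundary-incompressible in each piece. So the disc lies in one piece, where the surface is incompressible. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lemslope}
Let $S$ be normal and suppose that it meets $T_v$. Then its slope on $T_v$ is an integer or $\infty$. If the slope is an integer, then $S$ is horizontal with integral slopes in every piece above $X_v$, and every component of $S$ that meets $T_v$ also meets $\partial E$.
\end{lemma}

\begin{proof}
The first statement follows from the list of slopes above, by induction from the leaves. Suppose that the slope is an integer and $v$ is not the root. The fibre of the parent piece has slope $p/q \notin \Z$ or $\infty$ on $T_v$. Hence $S$ is horizontal in the parent, and all its slopes there are finite, so integral. Each component in the parent reaches the outer torus, and we can repeat the argument.
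\end{proof}

The components of a system that have boundary all have the same slope. By Lemma~\ref{lemslope}, this slope is integral or meridional.

\section{\label{secint}Integral slopes}

This section is devoted to the following statement.

\begin{prop}
\label{propint}
A system with integral boundary slope has exactly one component with boundary.
\end{prop}

\begin{proof}
Let the system $S$ be normal and let $S'$ be the union of its components with boundary. If $S$ is vertical in the root piece, then that piece is not a composing space. By Lemma~\ref{lemslope}, $S$ misses its inner torus, if there is one. So $S'$ consists of parallel cabling annuli and is connected.

Otherwise, let $N$ be the union of the pieces in which $S$ is horizontal with integral slopes. By Lemma~\ref{lemslope}, these pieces form a subtree containing the root. If $T_u$ is an inner boundary torus of $N$, then $S$ is vertical in $X_u$ with integral slope on $T_u$. As before, $S' \cap E_u$ consists of parallel cabling annuli. They cut $E_u$ into products and two \emph{end cells}. An end cell meets $T_u$ in one annulus and $S'$ in one annulus, and these two annuli have the same boundary.

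The surface $S'$ also cuts each piece of $N$ into products. Consequently, each component $\Omega$ of $E$ cut along $S'$ is a connected $I$-bundle, possibly with end cells attached along some of its vertical boundary annuli. The remaining vertical boundary lies in $\partial E$. If the bundle is twisted, or if an end cell is attached, then the part of $\partial\Omega$ that comes from $S'$ is connected.

If $S'$ were disconnected, some $\Omega$ would be adjacent to two different components. It would be a product between them, so they would be isotopic.
\end{proof}

\section{\label{secmer}Closed and meridional surfaces}

Here we obtain the two remaining upper bounds.

\begin{thm}
\label{thmupper}
A system of closed surfaces has at most $t$ components. A system with meridional boundary slope has at most $t + w(K)$ components.
\end{thm}

The first subsection sets up the count, the second bounds the number of regions of least index, and the third completes the proof. In all three, $S$ is a normal system whose components are closed or meridional. By Lemma~\ref{lemslope}, $S$ meets the tori $T_v$ only in meridians.

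\subsection{Blocks and regions}

A component of $S$ that is a boundary-parallel torus in some piece is parallel to a JSJ torus that $S$ misses. There is at most one such component for each of those tori. Let $S^*$ be the union of the other components.

Cut $E$ along the JSJ tori that $S$ misses, and call the resulting manifolds \emph{blocks}. If $S$ meets either boundary torus of a cable space, then it meets that piece in punctured meridian discs, and so meets both tori. It never meets the boundary of a torus knot exterior. A block with no composing space is therefore a single piece whose boundary misses $S$. Its incompressible vertical tori are boundary-parallel, so it misses $S^*$.

Let $B$ be a block that contains a composing space. Let $k(B)$ be the number of components of $S^*$ in $B$, let $c(B)$ be the number of cable spaces in $B$, and put
$$
x(B) = \sum (n_v - 1),
$$
the sum being over the composing spaces in $B$. The total weight of $B$ is $x(B)-c(B)$. The number of tori of the standard system in the interior of $B$ is
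\begin{equation}
\label{eqt}
t(B) = x(B) + c(B) - 1.
\end{equation}

A \emph{region} is a component of $B$ cut along $S^*$. Every component of $S^*$ separates, because it can be capped off with meridian discs to give a closed surface in $S^3$. Hence $B$ has $k(B)+1$ regions.

The JSJ tori divide the regions into \emph{cells}. A cell in a cable space is a product. A cell in a composing space is $R \times S^1$, where $R$ is a component of $F_v$ cut along essential arcs and curves. If $a$ is the number of sides of $R$ that come from the arcs, define the \emph{index} of the cell to be
$$
\ind R = \frac{a}{2} - \chi(R).
$$
Cutting along an arc raises the Euler characteristic by one and creates two sides. So the indices of the cells in $X_v$ sum to $-\chi(F_v) = n_v-1$.

Since the arcs and curves are essential, $\ind R \geq 0$. Moreover, $R$ is not an annulus with $a=0$, since $S^*$ contains no parallel tori and no torus that is boundary-parallel in a piece. Thus $\ind R = 0$ only if $R$ is a rectangle between parallel arcs. Give the cells in cable spaces index $0$, and call all cells of index $0$ \emph{product cells}. The index of a region is the sum of the indices of its cells, so that the indices of the regions of $B$ sum to $x(B)$.

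\begin{lemma}
\label{lempos}
Every region has index at least $\frac12$. In particular, $k(B) \leq 2x(B)-1$.
\end{lemma}

\begin{proof}
A region of index $0$ is a union of product cells, and hence an $I$-bundle with vertical boundary in $\partial E$. If it were twisted, its middle surface would cap off to a closed one-sided surface in $S^3$. So it is a product. Its two ends lie on different components of $S^*$, since each component separates. Those components are then isotopic, which is impossible.
\end{proof}

\subsection{Regions of index one half}

\begin{lemma}
\label{lemhalf}
If $S$ misses $\partial B$, then at most $c(B)$ regions of $B$ have index $\frac12$.
\end{lemma}

\begin{proof}
Call an annulus of $T_v$ between consecutive curves of $S$ a \emph{gap}. By hypothesis, all gaps of $B$ lie in its interior. Each is shared by two cells of the same region.

Let $\Omega$ be a region of index $\frac12$. All of its cells are product cells except for one, $R \times S^1$, which has index $\frac12$. The number $a$ for this cell is odd, and it is also the number of sides of $R$ that correspond to gaps. Choose disjoint arcs in $R$ that join the midpoints of these sides in pairs, except for one arc, which joins the last midpoint to an interior point $z$ of $R$. Take the vertical annuli over these arcs, together with the middle levels of all the product cells of $\Omega$. They match along the cores of the gaps to form a compact surface $\Sigma \subset \Omega$, not necessarily orientable, whose boundary is the single fibre $\{z\} \times S^1$.

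Consider either one such surface $\Sigma_1$, or two such surfaces $\Sigma_1, \Sigma_2$ coming from different regions, with corresponding points $z_i$. The surfaces are disjoint and meet each $T_v$ in meridians. Travel once around a longitude of $T_v$ and record the letter $s_i$ on crossing $\Sigma_i$. This gives an element
$$
g_v \in D = \langle s_1, s_2 \mid s_1^2, s_2^2 \rangle,
$$
well defined up to conjugacy. (The direction of travel is immaterial, as every element of $D$ is conjugate to its inverse.) These elements obey three rules.
\begin{enumerate}
\item If $T_v \subset \partial B$, then $g_v = 1$.
\item If $X_v \subset B$ is a $(p,q)$ cable space with child $u$, then $g_v$ is conjugate to $g_u^q$.
\item If $X_v \subset B$ is a composing space, then $g_v$ is a product of one conjugate of $g_u$ for each child $u$ and one conjugate of $s_i$ for each $z_i \in F_v$.
\end{enumerate}
Rule (1) holds because the $\Sigma_i$ miss $\partial B$. For (2), the $\Sigma_i$ meet $X_v$ in parallel punctured meridian discs. The inner longitude passes through these once in cyclic order and the outer longitude does so $q$ times. For (3), the $\Sigma_i$ project to disjoint labelled arcs that are properly embedded in $F_v$ minus the points $z_i$. Recording crossings with these arcs defines a homomorphism from the fundamental group of that planar surface to $D$. The outer boundary is a product of conjugates of the loops around the holes and punctures, and a small loop around $z_i$ maps to a conjugate of $s_i$.

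By induction from below, $g_v = 1$ if no $z_i$ lies in or below $X_v$.

First use a single surface $\Sigma_1$. As we move up from $z_1$, the element $g_v$ remains conjugate to $s_1$ until we reach a cable space with $q$ even. By (1), we must reach one before leaving $B$. Assign to the region of $\Sigma_1$ the first such cable space.

We claim that this assignment is injective. Suppose that two regions are assigned the same cable space, and use both of their surfaces. Let $X_u$ be the lowest piece that has both $z_1$ and $z_2$ in or below it. It is a composing space, and it lies below the common cable space. So no cable space between either $z_i$ and $X_u$ has $q$ even. By (2) and (3), $g_u$ is the product of a conjugate of $s_1$ and a conjugate of $s_2$. This element has even length and is non-trivial in the abelianisation of $D$, so it has infinite order. For each piece $X_v$ of $B$ above $X_u$, the rules show that $g_v$ is conjugate to a positive power of $g_u$. This contradicts (1) at the top of $B$.
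\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem~\ref{thmupper}]
Let $B$ be a block that contains a composing space. If $S$ misses $\partial B$, then Lemmas~\ref{lempos} and \ref{lemhalf} show that at most $c(B)$ regions have index $\frac12$ and that the rest have index at least $1$. Hence
$$
k(B) + 1 \leq x(B) + \tfrac12 c(B),
$$
and $k(B) \leq t(B)$ by (\ref{eqt}).

If $S$ meets $\partial B$, then $S$ has meridional boundary and $B$ contains the root. Lemma~\ref{lempos} and (\ref{eqt}) give
$$
k(B) \leq 2x(B)-1 = t(B) + \bigl(x(B)-c(B)\bigr) \leq t(B) + w(K).
$$

Finally, $|S|$ is at most $\sum k(B)$ plus the number of JSJ tori that $S$ misses. Replacing each $k(B)$ by $t(B)$ in this expression gives $t$. Both bounds follow.
\end{proof}

\section{\label{seccon}Largest systems}

We now show that the meridional bound is attained whenever it exceeds $t$.

\begin{prop}
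\label{proplower}
If $w(K) \geq 1$, then $E$ contains a system with $t + w(K)$ components.
\end{prop}

Choose a subtree $\U$ of weight $w(K)$ that contains the root and has as few vertices as possible. Every vertex of $\U$ with no child in $\U$ is then a composing space. Let $B$ be the union of the pieces of $\U$, and put $B_v = B \cap E_v$ for $v \in \U$. We define $x(B)$, $c(B)$, $t(B)$, regions, cells and indices as in Section~\ref{secmer}.

\subsection{The construction}

\begin{lemma}
\label{lemcon}
For each $v \in \U$, there is a non-empty normal surface $S_v \subset B_v$ that misses the inner boundary tori of $B_v$ and has the following properties.
\begin{enumerate}
\item Every component meets $T_v$, and does so in meridians.
\item Every region of $B_v$ has index $\frac12$.
\item Every region either contains an inner boundary torus of $B_v$ or is adjacent to at least three components of $S_v$.
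\end{enumerate}
\end{lemma}

\begin{proof}
We use induction from below. Orientability is automatic, since meridional surfaces cap off to closed surfaces in $S^3$.

Suppose that $X_v$ is a cable space. Its child $u$ lies in $\U$. Extend each boundary curve of $S_u$ by a punctured meridian disc. Each new disc is attached along one curve and each new cell is a product attached along one gap. So no components or regions are merged, and the three properties persist.

Suppose that $X_v$ is a composing space, and write $n = n_v$. Choose $2n-3$ disjoint essential arcs in $F_v$, with endpoints on the outer boundary, that cut it into $n$ annuli and $n-2$ discs as follows. Each annulus $R_u$ surrounds the hole of one child $u$ and has one side on an arc. Each disc has three sides on distinct arcs. All of these cells have index $\frac12$. Put the vertical annuli over the arcs into $S_v$. If $u \notin \U$, then $R_u \times S^1$ is a region containing the inner boundary torus $T_u$.

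For each child $u \in \U$, choose a component $P$ of $S_u$ and add a parallel copy $P'$. This creates one new region $\Omega_0$ of $B_u$, of index $0$. The other regions keep their indices and their numbers of adjacent components. Choose a gap $\gamma \subset T_u$ of $\Omega_0$. The curves of $S_u \cup P'$ on $T_u$ correspond to points on the inner boundary of $R_u$. Join these points to the outer boundary of $F_v$ by parallel arcs in $R_u$, arranged so that every gap except $\gamma$ lies in a rectangle. Put $S_u \cup P'$, extended by the vertical annuli over these arcs, into $S_v$.

Again no components or regions of $B_u$ are merged. The one cell over $R_u$ that is not a product has three sides on arcs. They belong to the extensions of $P$ and $P'$ and to the annulus that cuts off $R_u \times S^1$. This cell is attached to $\Omega_0$ along $\gamma$. So the enlarged region $\Omega_0$ has index $\frac12$ and is adjacent to three components. The other regions of $B_u$ acquire only product cells.
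\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplower}]
Let $S$ be the surface that Lemma~\ref{lemcon} gives for the root. The indices of the regions sum to $x(B)$, so there are $2x(B)$ regions. As every component separates, $|S| = 2x(B)-1$, and the dual graph of $S$ is a tree.

By Lemma~\ref{lemnormal}, $S$ is incompressible. A component that meets a cable space has negative Euler characteristic. Any other component is a vertical annulus in the root composing space with a summand of $K$ on each side. So no component is a boundary-parallel annulus. Since $\partial E$ is a torus, every component is essential.

We next tell the components apart. Let $\mathcal L$ be the set of knot exteriors $E_u$ bounded by the inner boundary tori of $B$. A component $P$ of $S$ divides $\mathcal L$ into two sets, according to the side of $P$ on which they lie. It also splits $\pi_1(E)$ as an amalgamated product over the free group $\pi_1(P)$. Since $\pi_1(E_u)$ contains $\Z^2$, it fixes no edge of the Bass--Serre tree, and so it is conjugate into only one of the two factors. The unordered partition of $\mathcal L$ therefore depends only on the isotopy class of $P$.

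Two different components divide the dual tree into three subtrees, each with at most two outgoing edges. A finite subtree whose vertices all have valence at least three has at least three outgoing edges. By Lemma~\ref{lemcon}(3), each of the three corresponding parts of $E$ contains a member of $\mathcal L$. So the two components give different partitions and are not isotopic.

Add to $S$ the $t - t(B)$ tori of the standard system that are not in the interior of $B$. By (\ref{eqt}), the resulting system has
$$
2x(B) - 1 + t - t(B) = t + x(B) - c(B) = t + w(K)
$$
components.
\end{proof}

\subsection{The dimension}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Theorem~\ref{thmupper}, a system of closed surfaces has at most $t$ components and a system of meridional slope has at most $t+w(K)$. By Lemma~\ref{lemslope}, any other system has integral slope. It has one component with boundary, by Proposition~\ref{propint}, and at most $t$ closed components. So every system $S$ satisfies
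$$
|S| \leq t + \max\{1, w(K)\}.
$$

If $w(K) \geq 1$, Proposition~\ref{proplower} gives a system of this size. If $w(K) \leq 0$, the root is a cable space or a torus knot exterior, and we add its cabling annulus to the standard system. Thus
$$
\dim \ES(E) = t - 1 + \max\{1,w(K)\} = 2\ell + c - 3 + \max\{1,w(K)\}.
$$

For an iterated cable of a torus knot, $\ell = 1$ and $w(K) \leq 0$, so the dimension is $c$. For a sum of $n \geq 2$ torus knots, $\ell = n$, $c = 0$ and $w(K) = n-1$, so the dimension is $3n-4$.
\end{proof}

\begin{rem}
Cabling need not increase the dimension. If $K$ is a cable of a graph knot $J$ with $w(J) \geq 2$, then $K$ has one more cable space than $J$ and $w(K) = w(J)-1$. So the two complexes have the same dimension. For example, a sum of three torus knots and each of its cables have complexes of dimension $5$.
\end{rem}

\end{document}
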